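# The Price of Accuracy: Optimal Robust Cardinality Sketches for Adaptive Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Singhal and Stemmer showed that a bottom-$k$ sketch over $n$ keys answers adaptive cardinality queries with relative error $\alpha$ when $k=O(\alpha^{-2}\sqrt r\log^{3/2}n)$, where $r$ bounds the number of query sketches containing any one key. We give an estimator for the same sketch, under the same condition, with
$$k=O\big(\alpha^{-1}\sqrt{r\log n}+\alpha^{-2}\operatorname{polylog}n\big).$$
This is optimal up to logarithmic factors among all composable sketches. For bottom-$k$ sketches with $n\ge k^{1.01}$, the first term is optimal up to a constant factor. Our estimator keeps state between queries, and we prove that it must: stateless estimators require $k=\Omega(\alpha^{-2}\sqrt r)$.

## 1 Introduction

A cardinality sketch replaces a set $V\subseteq[n]$ by a short summary $S(V)$, from which an *estimator* approximates $|V|$. The sketching map $S$ is *composable* if $S(U)$ and $S(V)$ determine $S(U\cup V)$. A basic example is the *bottom-$k$ sketch*. Each key $i$ receives an independent uniform priority $\rho_i\in[0,1]$, and $S(V)$ lists the $\min(k,|V|)$ pairs $(i,\rho_i)$ of lowest priority in $V$. For $t$ queries fixed in advance, $k=O(\alpha^{-2}\log t)$ gives relative error $\alpha$ on all of them.

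### 1.1 The adaptive setting

Composability requires one map for all queries, so an adversary who sees the answers can learn about the map and exploit it. The wrapper of Hassidim et al. [HKM+20] hides the map using differential privacy (DP) and supports $t$ adaptive queries with $k=\tilde O(\alpha^{-2}\sqrt t)$.

For a decade this was also the best sample size known in adaptive data analysis (ADA) [DFH+15, BNS+16]. Recently, Gribelyuk, Lin, Lyu, Majid, Woodruff, Yu and Zhou [GLL+26] lowered the ADA bound to $(\alpha^{-1}\sqrt t+\alpha^{-2})\operatorname{polylog}(t/\alpha)$, using a hierarchy of reweighted samples that correct one another.

**Lower bounds.** Interactive fingerprinting codes show that ADA needs $\Omega(\alpha^{-1}\sqrt t)$ samples [SU15]. At constant accuracy, $\tilde O(k^2)$ queries defeat every estimator for MinHash sketches [AC24] and, more generally, for monotone composable sketches [CNS+24].

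### 1.2 Per-key participation

Cohen, Singhal and Stemmer [CSS25] replaced $t$ by a local parameter. Suppose the queries $V_1,V_2,\dots$ satisfy
$$\text{each key appears in at most $r$ of the sketches } S(V_1),S(V_2),\dots\tag{1}$$
Their main theorem states that, for $r\gg\log(n/\beta)$, a bottom-$k$ sketch with
$$k=O\big(\alpha^{-2}\sqrt r\,\log^{3/2}(n/\beta)\big)$$
answers all queries within a factor $1\pm\alpha$ with probability $1-\beta$. Condition (1) allows as many as $nr/k$ queries of size at least $k$, so bounds in terms of $t$, including that of [GLL+26], do not imply this theorem.

**Question 1.1.** What is the smallest sketch size that gives relative error $\alpha$ under per-key participation $r$?

### 1.3 Results Overview

We answer Question 1.1 up to logarithmic factors for all composable sketches. For bottom-$k$ sketches and large $r$, we answer it up to a constant factor. The table takes $\beta=0.01$. The lower bounds assume that $\alpha$ and $k/n$ are below an absolute constant.

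| Setting | Upper bound on $k$ | Lower bound on $k$ |
|---|---|---|
| Bottom-$k$ | $\alpha^{-1}\sqrt{r\log n}+\alpha^{-2}\log^8n$ | $\alpha^{-1}\sqrt{r\log(n/k)}+\alpha^{-2}\log(n/k)$ |
| Composable | the same | $\alpha^{-1}\sqrt r+\alpha^{-2}\log(n/k)$ |
| Composable, stateless estimator | $\alpha^{-2}(\sqrt{r\log n}+\log^2n)$ | $\alpha^{-2}\sqrt r$ |

In particular, when $r\ge\alpha^{-2}\log^{15}n$ and $\sqrt r/\alpha\le n^{0.99}$, the optimal bottom-$k$ size is $\Theta(\alpha^{-1}\sqrt{r\log n})$. This improves on [CSS25] by a factor of $\alpha^{-1}\log n$.

**Fine-grained reweighting (Section 3).** We use the hierarchy of [GLL+26], including its coupled updates and joint potential. That potential bounds the *total* number of corrections, which is not enough here. An adversary can attach the same keys to $r$ separately overfitted sets, and so involve them in more corrections than their privacy budget allows.

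Our new ingredient is a partition of the keys into *tiers* that are corrected separately. A key that has been corrected too much moves to the next tier. We prove that at most half of the keys entering a tier ever leave it, so $O(\log n)$ tiers suffice.

**Robust estimator (Section 4).** We run this procedure on samples read from an ordinary bottom-$k$ sketch (Theorem 4.1). All state is kept by the query responder.

**Lower bounds (Section 5).** The factor $\sqrt{\log(n/k)}$ comes from a knockout tournament of fingerprinting attacks. The stateless bound comes from an attack that turns the estimator into a Gibbs sampler. It shows that the dependence on $\alpha$ in [CSS25], whose basic estimator is stateless, is optimal within that class.

### 1.4 Additional Related Work

Charging a key only for the positive tests that involve it follows [KMS21, CL23]. Dagan and Kur [DK22] introduced the use of bounded noise to save logarithmic factors in the maximum error. Revealing a sample one entry at a time after the transcript is an argument used in [RRST16, GLL+26]. We prove the versions we need in Section 2.

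An $\Omega(\alpha^{-2}\sqrt t)$ lower bound for ADA is known for mechanisms that must also be accurate on their sample [NSS+18]; see also [LT25]. Our stateless bound has no such requirement. Robustness of linear $\ell_2$ sketches and of resettable streaming sketches is studied in [CS26, CGNS26].

## 2 Preliminaries

Throughout, $\lambda=C_0\ln(n/\beta)$ for a large absolute constant $C_0$.

### 2.1 DP tools: nearly bounded noise with per-key charging

Every occurrence of $Z$ denotes a fresh copy of $Z_1+Z_2$. The summands are independent, $Z_1$ has density $\cos^2(\pi z/2)$ on $[-1,1]$, and $Z_2$ has density $\frac\lambda2e^{-\lambda|z|}$. Let $f$ be the density of $Z$, and let $f_d(z)=f(z-d)$.

**Lemma 2.1 (Noise).** We have $\Pr[|Z|>2]\le e^{-\lambda}$ and $|\ln(f_d/f)|\le\lambda|d|$. If $\lambda|d|\le1$, then $\int(f_d-f)^2/f\le18d^2$.

*Proof.* The first two claims follow from the corresponding properties of $Z_2$. The square root of the density of $Z_1$ is absolutely continuous, and its derivative has squared $L_2$ norm $\pi^2/4$. Adding independent noise cannot increase Hellinger distance, so $\int(\sqrt{f_d}-\sqrt f)^2\le\pi^2d^2/4$. Finally, $(f_d-f)^2/f\le(1+\sqrt e)^2(\sqrt{f_d}-\sqrt f)^2$. ∎

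A *protocol* interacts with independent hidden bits $x_j\sim\mathrm{Bernoulli}(p_j)$ for a bounded number of steps. In each step it chooses a linear form $h$, as a function of the transcript so far, and appends one of the following to the transcript:

- a *release*, which is the value $h(x)+Z$;
- a *test*, which is the indicator of $h(x)+Z\ge8$. The test *fires* if the indicator is 1.

A quantity is *public* if it is a function of the transcript $\mathcal T$.

**Lemma 2.2 (Privacy of one bit).** Let $0<\varepsilon\le1/2$. Suppose that on every transcript:

- $x_j$ has a nonzero coefficient in at most $R_1$ releases and in at most $R_2$ tests that fire;
- its coefficient has absolute value at most $d_1$ in every release and at most $d_2$ in every test.

Suppose also that
$$100\big(d_1\sqrt{R_1\lambda}+d_2\lambda\sqrt{R_2\lambda}+(d_1+d_2)\lambda^2\big)\le\varepsilon.\tag{2}$$
Then for any fixed index set $A\not\ni j$, with probability at least $1-2e^{-\lambda}$,
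$$e^{-\varepsilon}p_j\le\Pr[x_j=1\mid\mathcal T,x_A]\le e^{\varepsilon}p_j.$$

*Proof.* Fix all other bits. Let $P,Q$ be the laws of $\mathcal T$ under the two values of $x_j$, in either order, and let $\theta=\pm2\lambda/\varepsilon$. Let $y$ be the likelihood ratio of one step given the past, so that $\mathbb E_Qy=1$. Lemma 2.1 and (2) give $|\theta\ln y|\le1$. Taylor's theorem then gives
$$\mathbb E_Q\,y^\theta\le1+21\theta^2\,\mathbb E_Q(y-1)^2.$$
A step that does not involve $x_j$ has $y=1$. For a release, the right side is at most $\exp(400\theta^2d_1^2)$.

Consider a test that fires with probability $q$ under $Q$ and $q'$ under $P$. On both outcomes $|y-1|\le2\lambda d_2$. Hence $|q'-q|\le2\lambda d_2\min(q,1-q)$, and
$$\mathbb E_Q(y-1)^2=\frac{(q'-q)^2}{q(1-q)}\le8\lambda^2d_2^2\,q.$$
Put $\kappa=1000\theta^2\lambda^2d_2^2$, which is at most 1 by (2). Since $y^\theta\ge1/e$,
$$\mathbb E_Q\big[y^\theta e^{-\kappa\mathbf 1[\text{fire}]}\big]\le1+0.168\kappa q-(1-e^{-\kappa})q/e\le1.$$
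Multiplying over the steps and using (2),
$$\mathbb E_Q(dP/dQ)^\theta\le\exp(400\theta^2d_1^2R_1+\kappa R_2)\le e^\lambda.$$

Now average over the other bits. As $y\mapsto y^\theta$ is convex, Jensen's inequality gives the same bound for the likelihood ratio of $(\mathcal T,x_A)$. By Markov's inequality, under either value of $x_j$, this ratio lies outside $[e^{-\varepsilon},e^\varepsilon]$ with probability at most $2e^{-\lambda}$. Bayes' rule completes the proof. ∎

### 2.2 ADA tools

**Lemma 2.3 (Generalization).** Let $x_1,\dots,x_n$ be hidden bits of common mean $p$, each satisfying the hypotheses of Lemma 2.2. Let $g\in[-1,1]^n$ be public and fix $\tau\in(0,1]$. With probability at least $1-(2n+2)e^{-\lambda}$,
$$\Big|\sum_ig_i\Big(\frac{x_i}p-1\Big)\Big|\le2\varepsilon\|g\|_1+2\tau\|g\|_2^2+\frac\lambda{\tau p}.\tag{3}$$

*Proof.* Let $\pi_i=\Pr[x_i=1\mid\mathcal T,x_1,\dots,x_{i-1}]$. By Lemma 2.2, except with probability $2ne^{-\lambda}$, every $i$ satisfies $|\pi_i-p|\le2\varepsilon p$ and $\pi_i\le2p$.

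Reveal $\mathcal T$ and then the bits in order. Since $e^z\le1+z+z^2$ for $|z|\le1$, the variable
$$\exp\sum_i\big(\tau g_ix_i-\pi_i(\tau g_i+\tau^2g_i^2)\big)$$
has mean at most 1. Its exponent therefore exceeds $\lambda$ with probability at most $e^{-\lambda}$. Divide by $\tau p$, and repeat the argument for $-g$. ∎

## 3 Reweighting with fine-grained analysis

This section estimates the sizes of sets with at most $D$ keys. We call $D$ the *scale*. For $\alpha<1/2$ and a large absolute constant $C$, set
$$L=\lceil\log_2(200/\alpha)\rceil,\qquad\gamma=2^{-L},\qquad B=\lfloor\log_2n\rfloor+1,\qquad\eta=\frac\gamma{LB},$$
$$K_1=\dots=K_L=\frac{C\lambda^2\sqrt L}{\eta^2},\qquad K_0=K_1+\frac{C\sqrt{r\lambda}}\gamma,$$
$$\varepsilon_0=\frac1{100},\qquad\varepsilon_\ell=\frac{2^{-\ell}}{100\sqrt L}\quad(1\le\ell\le L).$$

Each *level* $\ell\in\{0,\dots,L\}$ has independent bits $x_{\ell,i}$, $i\in[n]$, of mean $p_\ell=K_\ell/D$. Each key $i$ has a *tier*, initially 1. It also has *corrections* $u_{0,i},\dots,u_{L,i}$ and a *load* $c_i$, all initially 0. Its *stress* is $c_i+\sum_\ell4^\ell u_{\ell,i}^2$. The plain and weighted estimates of $|W|$ are
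$$N_\ell(W)=\sum_{i\in W}\frac{x_{\ell,i}}{p_\ell},\qquad\hat N_\ell(W)=\sum_{i\in W}(1+u_{\ell,i})\frac{x_{\ell,i}}{p_\ell}.$$

> **Algorithm 1: $\mathtt{Answer}_D(V)$.** The state persists between calls.
>
> For $b=1,\dots,B$:
> 1. Let $W$ be the set of keys of $V$ currently in tier $b$.
> 2. For each $(\ell,s)\in\{0,\dots,L-1\}\times\{\pm1\}$ in turn, test whether
> $$s\big(\hat N_\ell(W)-\hat N_{\ell+1}(W)\big)/(\eta D)+Z\ge8,$$
> stopping at the first test that fires. If none fires, continue with the next $b$.
> 3. If $(\ell,s)$ fired, make an *$\ell$-update*: for each $i\in W$, subtract $s\eta$ from $u_{\ell,i}$, add $s\eta/4$ to $u_{\ell+1,i}$, and add $4^\ell\eta^2$ to $c_i$.
> 4. Move each key of $W$ whose stress is at least $1/16$ to tier $b+1$, and reset its corrections and load to 0. Go to step 1.
>
> Return $\hat N_0(V)+\gamma DZ$.

**Claim 3.1 (Invariants).** Whatever the test outcomes, the following hold for every key $i$ at all times, including just before a reset.

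1. $\sum_\ell4^\ell u_{\ell,i}=0$.
2. $|u_{\ell,i}|\le2^{-\ell-1}$ for every $\ell$.
3. For every $\ell$, the key has taken part in at most $B/(4^\ell\eta^2)$ of the $\ell$-updates.

*Proof.* Updates and resets preserve (1). Before an update the stress is below $1/16$, so $|u_{\ell,i}|<2^{-\ell}/4$. The update changes this by at most $\eta\le2^{-\ell}/4$, which gives (2). In one tier, the load limits a key to $1+1/(16\cdot4^\ell\eta^2)\le1/(4^\ell\eta^2)$ of the $\ell$-updates, which gives (3). ∎

The per-key bound thus holds by construction. What needs proof is that no key runs out of tiers.

Let $H_b$ be the set of keys that have been in tier $b$ so far. For a key now in tier $b$, let $u^b_{\ell,i}$ and $c^b_i$ be its current values. For a key that has left tier $b$, let them be its values just before that reset. For other keys let them be 0.

Call a run of Algorithm 1 *typical* if every input has at most $D$ keys, every noise value has $|Z|\le2$, and inequality (3) holds at all times and all levels, with $(p,\varepsilon)=(p_\ell,\varepsilon_\ell)$, for:

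- $\tau=\gamma$ and $g$ the indicator of the current $V$ or $W$;
- $\tau=1/16$ and $g_i=u^b_{\ell,i}+(u^b_{\ell,i})^2/2$, for each $b\le B$.

For the indicator of a set $W$ and $\tau=\gamma$, inequality (3) reads
$$\big|N_\ell(W)-|W|\big|\le2(\varepsilon_\ell+\gamma)|W|+\frac{\lambda D}{\gamma K_\ell}\le\frac{|W|}{40}+\gamma D.\tag{4}$$
In particular, $N_\ell(W)\le2D$ when $|W|\le D$.

**Lemma 3.2 (Halving).** In a typical run, $|H_{b+1}|\le|H_b|/2$ at all times, for every $b\le B$.

*Proof.* Fix $b$ and drop the superscript. Define
$$\Phi=\sum_\ell4^\ell\sum_i\frac{x_{\ell,i}}{p_\ell}\Big(u_{\ell,i}+\frac{u_{\ell,i}^2}2\Big).$$
This starts at 0 and changes only at updates in tier $b$. A test that fires has $s(\hat N_\ell(W)-\hat N_{\ell+1}(W))\ge6\eta D$. The resulting update changes $\Phi$ by
$$4^\ell\Big[-\eta s\big(\hat N_\ell(W)-\hat N_{\ell+1}(W)\big)+\frac{\eta^2}2N_\ell(W)+\frac{\eta^2}8N_{\ell+1}(W)\Big]\le-4\cdot4^\ell\eta^2D.$$
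Let $A$ be the sum of $4^\ell\eta^2D$ over the updates made so far in tier $b$. Then $\Phi\le-4A$. Also $\sum_ic_i\le A$, because each update involves at most $D$ keys.

We next bound $\Phi$ from below. We may assume an update has occurred. Let $\ell^*$ be the largest index of an update in tier $b$, so that all corrections above level $\ell^*+1$ vanish. For $|u|\le1/2$ and $g=u+u^2/2$ we have $|g|\le\frac54|u|$, and hence
$$g-2\varepsilon|g|-\frac{g^2}8\ \ge\ u+\frac{39}{128}u^2-\frac52\varepsilon|u|\ \ge\ u+\frac{u^2}4-30\varepsilon^2.$$
Apply (3) at each level $\ell\le\ell^*+1$, noting that $g$ is supported on $H_b$, and sum with weights $4^\ell$. The linear terms cancel by Claim 3.1(1). Writing $U=\sum_{\ell,i}4^\ell u_{\ell,i}^2$, we obtain
$$\Phi\ge\frac U4-30|H_b|\sum_\ell4^\ell\varepsilon_\ell^2-\frac{16\lambda D}{K_1}\sum_{\ell\le\ell^*+1}4^\ell.$$
Here $\sum_\ell4^\ell\varepsilon_\ell^2=2\cdot10^{-4}$. The last term is at most $86\lambda4^{\ell^*}D/K_1\le4^{\ell^*}\eta^2D\le A$.

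Combining the two bounds gives $3A+U/4\le0.006|H_b|$. The total stress recorded in tier $b$ is therefore at most $A+U\le|H_b|/32$. Each key of $H_{b+1}$ contributes at least $1/16$ to it. ∎

**Corollary 3.3 (Accuracy).** A typical run has at most $2nB/\eta^2$ updates, and every call returns a value within $17\gamma D$ of $|V|$.

*Proof.* A test with $W=\emptyset$ cannot fire, so Claim 3.1(3) bounds the number of updates.

By Lemma 3.2, $|H_{B+1}|\le n/2^B<1$. The final sets $W$ of the $B$ tiers therefore partition $V$. No test fires on a final set, so $|\hat N_\ell(W)-\hat N_{\ell+1}(W)|\le10\eta D$ for each $\ell$. Processing later tiers does not change its weights. Summing over tiers and levels gives
$$|\hat N_0(V)-\hat N_L(V)|\le10\gamma D.$$
Claim 3.1(2) gives $|\hat N_L(V)-N_L(V)|\le\gamma D$. The first inequality in (4) gives $|N_L(V)-|V||\le4\gamma D$. The output noise adds at most $2\gamma D$. ∎

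## 4 The Bottom-$k$ Cardinality Sketch

### 4.1 Sketch and samples

Let $K=\sum_\ell K_\ell$ and $k=\lceil5K\rceil$. The scales are the powers of two in $[k,2n]$, of which there are at most $B$. Each scale has its own copy of Algorithm 1, with bits $x^D_{\ell,i}$ of mean $K_\ell/D$.

We obtain these bits from the priorities. Order the pairs $(D,\ell)$ with larger $D$ first. List all bit patterns on these pairs lexicographically, with 1 before 0. Divide $[0,1]$ into consecutive intervals whose lengths are the probabilities of the patterns, and give key $i$ the pattern whose interval contains $\rho_i$. All bits are then independent, with the required means.

Say that $i$ is *sampled at $D$* if $x^D_{\ell,i}=1$ for some $\ell$. The keys sampled at some scale $D'\ge D$ are exactly those with priority below a fixed threshold. Consequently:

$(\ast)$ If at most $k$ keys of $V$ are sampled at scales $D'\ge D$, then all of them appear in $S(V)$.

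### 4.2 Robust estimator

> **Algorithm 2: $\mathtt{TieredEst}(S)$.**
> 1. If $S$ has fewer than $k$ keys, return their number.
> 2. Go through the scales $D$ in decreasing order, computing $N_0(S)+\gamma DZ$ at each. Stop when this value is at least $D/4$, or at the last scale.
> 3. Return $\mathtt{Answer}_D$ applied to the keys of $S$ that are sampled at $D$.

State is needed only for keys that have appeared in a sketch.

**Theorem 4.1 (Robust estimator guarantee).** Let $\alpha,\beta\in(0,1/2)$ and $r\ge1$. Algorithm 2 uses sketch size
$$k=O\Big(\frac{\sqrt{r\log(n/\beta)}}\alpha+\frac{\log^4(n/\beta)\,\log^4(1/\alpha)}{\alpha^2}\Big).$$
Against any adaptive adversary, with probability at least $1-\beta$, every answer given while (1) holds is within a factor $1\pm\alpha$ of the true cardinality.

### 4.3 Analysis of the robust estimator

The size bound follows by substituting the parameters. If $k>n$, all answers are exact, so assume $k\le n$. Fix the adversary's coins. Queries with $|V|<k$ reveal nothing and can be ignored. Under (1), at most $nr/k\le n^3$ queries remain.

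Condition (1) depends on the priorities and constrains only keys that appear in sketches. We therefore analyze an ideal protocol with public limits on all keys, and then show that Algorithm 2 agrees with it.

Call a scale $D$ *relevant* for $V$ if $|V|\le D<8|V|$. Let $V^D$ consist of the keys of $V$ that belonged to fewer than $r$ earlier queries for which $D$ was relevant.

On query $V$, the *ideal protocol* goes through the relevant scales in decreasing order and releases $N_0(V^D)/(\gamma D)+Z$. It stops when this is at least $1/(4\gamma)$, or at the last relevant scale. It then runs $\mathtt{Answer}_D(V^D)$, whose output divided by $\gamma D$ is another release. The protocol halts after $n^5$ steps. Its queries, tiers, corrections and loads are all public.

**Lemma 4.2.** In the ideal protocol, every bit $x^D_{\ell,i}$ satisfies the hypotheses of Lemma 2.2 with $\varepsilon=\varepsilon_\ell$.

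*Proof.* Releases involve only level 0. There we may take $R_1=2r$ and $d_1=2/(\gamma K_0)$, so $d_1\sqrt{R_1\lambda}+d_1\lambda^2=O(1/C)$.

A bit of level $\ell$ occurs only in tests with index $\ell-1$ or $\ell$. By Claim 3.1 we may take $R_2=5B/(4^\ell\eta^2)$ and $d_2=2/(\eta K_\ell)$. Since $B\le\lambda$ and $\eta\le2^{-\ell}$,
$$d_2\lambda\sqrt{R_2\lambda}+d_2\lambda^2=O\Big(\frac{2^{-\ell}\lambda^2}{\eta^2K_\ell}\Big)=O\Big(\frac{2^{-\ell}}{C\sqrt L}\Big).$$
Thus (2) holds when $C$ is large. ∎

*Proof of Theorem 4.1.* Couple Algorithm 2 with the ideal protocol by giving corresponding steps the same noise. Also draw in advance the at most $n^3B$ noise values for scans of irrelevant scales.

Apply Lemma 2.3, at every step, scale and level, to the vectors in the definition of a typical run and to the indicators of the current query $V$ and of $V\setminus V^D$. There are $n^{O(1)}$ applications and noise values. For large $C_0$, with probability at least $1-\beta$, all these inequalities hold and all noise values have $|Z|\le2$. Assume this event.

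The ideal run at every scale is then typical. By Corollary 3.3 there are at most $2nB^2/\eta^2\le2n^2$ updates in total. The first $n^3$ queries take at most $4Ln^2+n^3(2LB+4)<n^5$ steps, so the step limit does not interrupt them.

*Sampled keys are visible.* Let $D\ge|V|$. By (4), the number of keys of $V$ sampled at scales $D'\ge D$ is at most
$$\sum_{D'\ge D}\sum_\ell\Big(\frac{2K_\ell|V|}{D'}+\frac\lambda\gamma\Big)\le4K+\frac{B(L+1)\lambda}\gamma\le k.$$
By $(\ast)$, they all appear in $S(V)$.

*The two executions agree.* Suppose they agree before query $V$, and that (1) holds up to and including $V$. Let $D$ be relevant. A key of $V\setminus V^D$ that is sampled at $D$ would appear in the current sketch and in $r$ earlier ones, contradicting (1). Hence $V$, $V^D$ and $S(V)$ contain the same keys sampled at $D$.

By (4), the scan in Algorithm 2 does not stop at any $D\ge8|V|$. It does stop if it reaches the scale with $|V|\le D<2|V|$. So both executions select the same relevant scale.

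Only sampled keys contribute to the tests and output of Algorithm 1. The state of a key depends only on its own membership in the inputs and on the test outcomes. Both executions therefore give the same answer and keep the same state for sampled keys. By induction they agree as long as (1) holds.

*Accuracy.* We showed that $N_0(V\setminus V^D)=0$, so (4) gives $|V\setminus V^D|\le2\gamma D$. By Corollary 3.3, the error is at most $19\gamma D\le152\gamma|V|\le\alpha|V|$. ∎

Call an estimator *stateless* if each answer depends only on the current sketch, fresh coins, and random choices made before the interaction.

**Corollary 4.3 (Stateless estimator).** A stateless estimator achieves the guarantee of Theorem 4.1 with
$$k=O\big(\alpha^{-2}\big(\sqrt{r\log(n/\beta)}+\log^2(n/\beta)\big)\big).$$

*Proof.* Keep $\gamma$ as above, but use only level 0, with $\varepsilon_0=\gamma$ and $K=K_0=C(\sqrt{r\lambda}+\lambda^2)/\gamma^2$. Let $\mathtt{Answer}_D(V)$ return $N_0(V)+\gamma DZ$. Condition (2) holds with $R_1=2r$, $d_1=1/(\gamma K_0)$ and $d_2=0$. The visibility and agreement arguments are unchanged, and (4) bounds the error by $7\gamma D\le\alpha|V|$. ∎

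For $r\ge\log(n/\beta)$, this bound is never larger in order than that of [CSS25].

## 5 Lower bounds

A key $i\in V$ is *essential* for $V$ if $S(V\setminus\{i\})\ne S(V)$. A composable map has *size at most $k$* if no set has more than $k$ essential keys. This covers bottom-$k$ sketches and HyperLogLog with $k$ registers. It also covers composable sketches of $k$ bits, because by composability, deleting different sets of essential keys from $V$ gives different sketches.

A *scheme* is a distribution over such maps together with an estimator, which may know the map. It is *$(\alpha,r)$-robust* if all its answers are $(1\pm\alpha)$-accurate with probability at least $0.99$, against every adversary that puts each key in at most $r$ query sets. For bottom-$k$ sketches, such an adversary satisfies (1).

**Theorem 5.1 (Lower bounds).** There are absolute constants $\alpha_0,C_1>0$ such that, for $\alpha\le\alpha_0$, $r\ge1$ and $n\ge C_1k$, every $(\alpha,r)$-robust scheme of size at most $k$ satisfies:

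1. $k=\Omega\big(\alpha^{-1}\sqrt r+\alpha^{-2}\log(n/k)\big)$;
2. $k=\Omega\big(\alpha^{-1}\sqrt{r\log(n/k)}\big)$, if it uses the bottom-$k$ sketch;
3. $k=\Omega\big(\alpha^{-2}\sqrt r\big)$, if its estimator is stateless.

The notation in this section is independent of that in Sections 3 and 4.

### 5.1 Padding

Each attack first permutes the keys uniformly at random. The *setup* consists of this permutation, the map, and the estimator's initial random choices. Each query has the form $F\cup W$, where $F$ is a *padding* set disjoint from $W$. Define
$$P(F)=\{i\notin F:S(F\cup\{i\})\ne S(F)\}.$$
This set plays the role of the determining pool of [CNS+24]. The size bound below is the sampling lemma of [GW01].

**Lemma 5.2 (Padding).** If $P\supseteq P(F)\cap W$, then $S(F\cup W)=S(F\cup(W\cap P))$. If $F$ is a uniformly random set of $f$ keys and $i$ is uniform outside $F$, then $\Pr[i\in P(F)]\le k/(f+1)$.

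*Proof.* If $S(F\cup\{i\})=S(F)$, composability gives $S(A\cup F\cup\{i\})=S(A\cup F)$ for every $A$. So the keys of $W\setminus P$ can be removed one at a time. For the second claim, $i\in P(F)$ means that $i$ is essential for $F\cup\{i\}$, and $i$ is a uniformly random member of that set. ∎

We call keys outside the pool and the padding *innocent*.

**Lemma 5.3.** Under the hypotheses of Theorem 5.1, $k=\Omega(\alpha^{-2}\log(n/k))$.

*Proof.* Form $\lfloor n/(32k)\rfloor$ disjoint blocks, each consisting of sets $F,U$ of size $16k$. In each block, query $F\cup W$ for a uniformly random $W\subseteq U$. By Lemma 5.2 and Markov's inequality, with probability at least $1/2$, at least half of the blocks have $8k$ innocent keys.

In each such block select $8k$ innocent keys, and condition on everything except their membership in $W$. This fixes all answers. Accuracy in such a block then requires an independent $\mathrm{Bin}(8k,1/2)$ variable to lie in a fixed interval of length $64\alpha k$.

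We use the following bound [MV08, Proposition 7.3.2]: for even $m$ and integer $0\le d\le m/8$,
$$\Pr[\mathrm{Bin}(m,1/2)\ge m/2+d]\ge e^{-16d^2/m}/15.$$
For $d=\lfloor32\alpha k\rfloor+1$, the interval misses one of the two symmetric tails. So these blocks fail independently, each with probability $\Omega(e^{-O(\alpha^2k)})$. Robustness forces $(n/k)e^{-O(\alpha^2k)}=O(1)$. ∎

From now on we may use that $\alpha^2k=\Omega(1)$. By choosing $\alpha_0$ small, we may also assume that $\alpha k$ exceeds any fixed constant.

### 5.2 A tournament attack

We prove parts 1 and 2 together. The attack at each node is the score-and-remove fingerprinting attack of [SU15], with the uniform prior of [BSU17].

Let $p=10^{-4}$, $f=4k/p$ and $N=\lceil20\alpha f\rceil\le f/2$. Take $J=1$ for part 1, and $J=\lfloor\log_2(n/2f)\rfloor$ for part 2. If $r<J$, Lemma 5.3 already gives the result. Otherwise let $T=\lfloor r/J\rfloor$ and $h=100\sqrt T$.

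Build a complete binary tree with $J$ levels. Each node $v$ receives its own padding $F_v$ of $f$ keys. Each leaf also receives its own *group* of $N$ keys. The group of an internal node consists of the survivors of its two children.

> **Algorithm 3: the attack at node $v$.**
>
> Each key $i$ of the group starts with score $z_i=0$, and is *live* while $|z_i|<h$. Repeat $T$ times:
> 1. Draw $q$ uniformly from $[0,1]$. Put each live key in $W$ independently with probability $q$.
> 2. Query $F_v\cup W$. Let $a=1$ if the answer is at least $f+N/2$, and let $a=0$ otherwise.
> 3. Add $a(\mathbf 1[i\in W]-q)$ to the score of each live key.
>
> Finally, each key of the group independently survives with probability $1/2-z_i/(4h)$.

The survival probabilities are valid because $|z_i|\le h+1$. The attack uses at most $n$ keys, each in at most $JT\le r$ queries.

Let the pool $P$ consist of the group keys that lie in some $P(F_v)$. Each group key lies in $P$ with probability at most $p$. For $J=1$ this follows from Lemma 5.2.

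For the bottom-$k$ sketch, a Chernoff bound shows that every padding has at least $k$ priorities below $p/2$, except with probability $2^Je^{-k/4}$. This is at most $p/2$, since $J=O(\alpha^2k)$ by Lemma 5.3. Outside this event, only keys of priority below $p/2$ can lie in $P$.

Let $X_v$ be the number of pool keys in the group of $v$.

**Lemma 5.4 (Progress at a node).** If $\mathbb EX_v\le pN$, then the expected number of pool keys surviving $v$ is at most $\mathbb EX_v/2-\sqrt T/6400$.

*Proof.* By Lemma 5.2, the answers do not depend on the attack's coins for innocent keys. Condition on all other randomness. The innocent keys then evolve independently. At each node it reaches, an innocent key's score is a martingale with final variance at most $T/4$. The key therefore survives with probability exactly $1/2$, and ceases to be live with probability at most $T/(4h^2)<p$.

Let $v$ have height $j$, and fix a round at $v$. By Markov's inequality, except with probability $40p$, we have $X_v\le N/20$ and at least $95\%$ of the $2^jN$ leaf keys below $v$ are innocent. In that case the number of innocent keys in $W$ is a sum of independent indicators with mean in $[0.94qN,qN]$. By Chebyshev's inequality, except with further probability $400/N$,
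$$0.94qN-0.05N\le|W|\le qN+0.1N.$$
An accurate answer then has error at most $2\alpha f\le N/10$. So, outside an event of probability $40p+400/N+0.01\le1/16$, we have $a=1$ if $q\ge3/4$ and $a=0$ if $q\le1/4$. It follows that
$$\mathbb E[(2q-1)a]\ge\int_{3/4}^1(2q-1)\,dq+\int_{1/4}^{1/2}(2q-1)\,dq-\frac1{16}=\frac1{16}.$$

Now condition instead on the setup and the past, and let $G(q)=\mathbb E[a\mid q]$. The answer depends on $q$ only through $W\cap P$. Differentiating the law of $W\cap P$ gives
$$\mathbb E\Big[a\sum_{i\in P\text{ live}}(\mathbf 1[i\in W]-q)\ \Big|\ q\Big]=q(1-q)G'(q).$$
Integration by parts gives $\int_0^1q(1-q)G'(q)\,dq=\int_0^1(2q-1)G(q)\,dq$. Each round therefore raises the expected total score of the pool keys by at least $1/16$. The expected number of pool survivors is at most $\mathbb EX_v/2-T/(64h)$. ∎

By induction, a node of height $j$ has $\mathbb EX_v\le pN-j\sqrt T/3200$. The number of pool keys surviving the root is nonnegative, so
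$$\sqrt{rJ/2}\le J\sqrt T\le3200pN=O(\alpha k).$$
Together with Lemma 5.3, this proves parts 1 and 2. ∎

### 5.3 An attack on stateless estimators

Let $M=\lceil10^6\alpha^2k\rceil=O(\alpha^2k)$ and $b=25\alpha$. Take disjoint sets $F,U$ of size $N=C_2k$, with the constant $C_2$ large enough that $2^Me^{-12\alpha^2N}\le0.01$. For $y\in\mathbb R^U$, let
$$V(y)=F\cup\{i\in U:y_i>0\}.$$
Call an answer *high* if it exceeds $3N/2$. Let $\nu$ be the standard Gaussian law on $\mathbb R^U$, and let $z$ always denote a fresh sample from $\nu$. The attack is a data augmentation chain in the sense of [TW87].

> **Algorithm 4: the Gibbs attack.**
>
> Draw $g_0\sim\nu$. For $t=0,\dots,M-1$:
> 1. Query the two *probes* $V(g_t+z+b\mathbf 1)$ and $V(g_t+z-b\mathbf 1)$.
> 2. Draw $y=g_t+z$ and a uniform $s\in[-b,b]$, and query $V(y+s\mathbf 1)$. Accept $y$ with probability 1 if the answer is high, and with probability $1/2$ otherwise. Repeat until $M$ vectors $y^1,\dots,y^M$ have been accepted.
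> 3. Draw $g_{t+1}\sim\mathcal N\Big(\dfrac{y^1+\dots+y^M}{M+1},\dfrac I{M+1}\Big)$.

Suppose for contradiction that $r\ge400M^2$. The expected number of queries is at most $4M^2$, so it exceeds $r$ with probability at most $0.01$. Applying robustness to the attack stopped after $r$ queries, the full attack sees an error with probability at most $0.02$.

By Lemma 5.2 and Markov's inequality, we can fix a setup in which the pool $P=P(F)\cap U$ has at most $2k$ keys and the error probability is at most $0.05$.

Since the estimator is stateless, the probability $\psi(y)$ of a high answer to $V(y)$ is a fixed function of the pool coordinates of $y$. Define
$$\Psi(g)=\mathbb E_z\psi(g+z),\qquad\phi(y)=\mathbb E_s\frac{1+\psi(y+s\mathbf 1)}2,\qquad\Phi(g)=\mathbb E_z\phi(g+z)\in[\tfrac12,1].$$
Given $g_t=g$, the accepted vectors are independent with density $\nu(y-g)\phi(y)/\Phi(g)$. Their mean is $g+\nabla\Phi(g)/\Phi(g)$.

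**Lemma 5.5 (Bounded density).** For every $t$, the law of $g_t$ is at most $2^M\nu$.

*Proof.* Consider the joint density proportional to $\nu(g)\prod_{j=1}^M\nu(y^j-g)\phi(y^j)$. Step 2 samples the $y^j$ given $g$ under this density, and step 3 samples $g$ given the $y^j$. The chain therefore preserves the marginal measure $\Phi^M\nu$. Initially $\nu\le2^M\Phi^M\nu$, and Markov transitions preserve this inequality. Finally, $\Phi\le1$. ∎

Let $Y_t=\sum_{i\in P}g_{t,i}$. By Lemma 5.5, $\mathbb Ee^{wY_t}\le2^Me^{w^2k}$ for all $w>0$. Jensen's inequality with the best choice of $w$ gives
$$\mathbb EY_M\le\sqrt{4kM\ln2}.\tag{5}$$

**Lemma 5.6 (Drift).** $\mathbb EY_M\ge M/(150e\alpha)$.

*Proof.* If $g_t$ had law $\nu$, each key of $U$ would lie in the upper probe independently with probability at least $1/2+b/5=1/2+5\alpha$. By Hoeffding's inequality and Lemma 5.5, the actual upper probe has more than $3N/2+2.5\alpha N$ keys, except with probability $2^Me^{-12\alpha^2N}\le0.01$. An accurate answer is then high. Symmetrically, an accurate answer to the lower probe is not high, with the same exceptional probability.

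Hence the nonnegative function $\delta(g)=1-\Psi(g+b\mathbf 1)+\Psi(g-b\mathbf 1)$ satisfies $\mathbb E\delta(g_t)\le0.12$.

We have $\Phi(g)=\frac12+\frac1{4b}\int_{-b}^b\Psi(g+s\mathbf 1)\,ds$, and $\Phi$ depends only on the pool coordinates. Therefore
$$\sum_{i\in P}\frac{\partial_i\Phi(g)}{\Phi(g)}=\frac{1-\delta(g)}{4b\,\Phi(g)}\ge\frac{1-2\delta(g)}{4b}.$$
Step 3 now gives
$$\mathbb EY_{t+1}\ge\frac M{M+1}\Big(\mathbb EY_t+\frac1{6b}\Big).$$
Iterate from $\mathbb EY_0=0$, using $(M/(M+1))^M\ge1/e$. ∎

Lemma 5.6 and (5) give $M\le4\ln2\,(150e)^2\alpha^2k<10^6\alpha^2k$, a contradiction. Thus $r<400M^2=O(\alpha^4k^2)$, which proves part 3. ∎

## Conclusion

Under per-key participation $r$, the optimal size of a composable cardinality sketch is $\tilde\Theta(\min\{n,\alpha^{-1}\sqrt r+\alpha^{-2}\})$. With a stateless estimator it is $\tilde\Theta(\min\{n,\alpha^{-2}\sqrt r\})$.

Some logarithmic gaps remain. We do not know whether the second term in Theorem 4.1 can be reduced to $O(\alpha^{-2}\log(n/\beta))$, which would extend the constant-factor characterization to small $r$. We also do not know whether a composable sketch other than bottom-$k$ can avoid the factor $\sqrt{\log n}$, or whether that factor is needed in the stateless bound. Finally, our guarantee ends when (1) fails. Combining it with the gradual degradation of the tracking estimator of [CSS25] is left open.
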